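\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sum theorem for\\ non-empty cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k_1\geq\cdots\geq k_r$ and $n\geq k_1+k_2$. Zhang and Feng, and independently Huang and Peng, proved that non-empty pairwise cross-intersecting families $\mathcal F_i\subseteq\binom{[n]}{k_i}$ have total size at most $\max\{\binom{n}{k_1}-\binom{n-k_r}{k_1}+\sum_{i=2}^{r}\binom{n-k_r}{k_i-k_r},\ \sum_{i=1}^{r}\binom{n-1}{k_i-1}\}$, and they found all cases of equality. We give a short proof of the bound and of the equality cases from first principles. It consists of one induction on vertex degrees, which gives Lov\'asz's shadow inequality, and the log-concavity of one polynomial. Neither shifting nor the lexicographic order is used.
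\end{abstract}

\noindent{\bf Keywords}: non-empty cross-intersecting families; shadow; log-concavity

\section{Introduction}

Throughout, $n,k,l,k_1,\dots,k_r$ are positive integers, $r\geq2$ and $[n]=\{1,\dots,n\}$. The $k$-element subsets of a set $X$ form the family $\binom Xk$. For a family $\mathcal F$ of subsets of $[n]$, the complements of its members form the family $\overline{\mathcal F}$. For $S\subseteq[n]$ put
$$\mathcal P_S^{(k)}=\left\{F\in\binom{[n]}{k}:S\subseteq F\right\},\qquad
\mathcal R_S^{(k)}=\left\{F\in\binom{[n]}{k}:F\cap S\neq\emptyset\right\}.$$
For $S=\{v\}$ these two families coincide, and we call them the {\em star} with centre $v$.

A family is {\em intersecting} if no two of its members are disjoint. The subject begins with the theorem of Erd\H{o}s, Ko and Rado.

\begin{Theorem}\label{thm:EKR}{\rm\cite{EKR}}
For $n\geq2k$, an intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. For $n>2k$, only the stars have this many.
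\end{Theorem}

We call $\mathcal F_1,\dots,\mathcal F_r$ {\em cross-intersecting} if every member of $\mathcal F_i$ meets every member of $\mathcal F_j$ whenever $i\neq j$, and {\em non-empty} if each $\mathcal F_i$ has a member. Hilton \cite{Hilton} maximized the total size of cross-intersecting subfamilies of $\binom{[n]}k$ when empty families are allowed. For two non-empty families the answer is due to Hilton and Milner when $k=l$, and to Frankl and Tokushige in general.

\begin{Theorem}{\rm\cite{FT,HM}}
Let $k\geq l$ and $n\geq k+l$. Non-empty cross-intersecting families $\mathcal A\subseteq\binom{[n]}{k}$ and $\mathcal B\subseteq\binom{[n]}{l}$ satisfy $|\mathcal A|+|\mathcal B|\leq\binom nk-\binom{n-l}{k}+1$.
\end{Theorem}

Shi, Frankl and Qian treated any number of families of the same uniformity.

\begin{Theorem}{\rm\cite{SFQ}}
For $n\geq2k$, the total size of $r$ non-empty cross-intersecting subfamilies of $\binom{[n]}{k}$ is at most $\max\{\binom nk-\binom{n-k}{k}+r-1,\ r\binom{n-1}{k-1}\}$.
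\end{Theorem}

They asked for the extension to families $\mathcal F_i\subseteq\binom{[n]}{k_i}$ of different uniformities. The natural candidates are as follows. Let $j\in[r]$, and let $S\subseteq[n]$ have size $s$, where $1\leq s\leq\min_{i\neq j}k_i$. Say that the families are {\em of type $(j,S)$} if
$$\mathcal F_j=\mathcal R_S^{(k_j)}\quad\text{and}\quad\mathcal F_i=\mathcal P_S^{(k_i)}\ \text{ for all }i\neq j.$$
Such families are non-empty and cross-intersecting, and their total size is
$$g_j(s)=\binom{n}{k_j}-\binom{n-s}{k_j}+\sum_{i\neq j}\binom{n-s}{k_i-s}.$$
For $s=1$ they are stars with a common centre, and $g_j(1)=\sum_{i=1}^r\binom{n-1}{k_i-1}$ for every $j$.

The question was answered by Zhang and Feng \cite{ZF} and independently by Huang and Peng (see \cite{HP}). The purpose of this note is to give a simpler proof of the two main results of \cite{ZF}, which are Theorems 1.6 and 1.7 there. In part (2) of each statement we make explicit which of the two candidates is extremal.

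\begin{Theorem}\label{thm:one}{\rm\cite{ZF}}
Let $\mathcal F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, be non-empty and cross-intersecting. Suppose that an index $j$ satisfies $|\mathcal F_j|\geq\binom{n-1}{k_j-1}$ and $n\geq k_i+k_j$ for all $i\neq j$. Put $\bar k=\min_{i\neq j}k_i$. Then
$$\sum_{i=1}^r|\mathcal F_i|\leq\max\{g_j(1),\,g_j(\bar k)\}.$$
The bound is attained exactly in the following situations.
\begin{enumerate}
\item[$(1)$] $n=k_j+\bar k$ $($so $k_i=\bar k$ for all $i\neq j)$, and one of the following holds:
\begin{enumerate}
\item[$(i)$] $r=2$, $\mathcal F_j=\binom{[n]}{k_j}\setminus\overline{\mathcal F_{3-j}}$ and $1\leq|\mathcal F_{3-j}|\leq\binom{n-1}{\bar k-1}$;
\item[$(ii)$] $r>2$, $n>2\bar k$, and the families are stars with a common centre;
\item[$(iii)$] $r>2$, $n\leq2\bar k$, all $\mathcal F_i$ with $i\neq j$ equal one intersecting family $\mathcal F$ of size $\binom{n-1}{\bar k-1}$, and $\mathcal F_j=\binom{[n]}{k_j}\setminus\overline{\mathcal F}$.
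\end{enumerate}
\item[$(2)$] $n>k_j+\bar k$, and the families are of type $(j,S)$, where $|S|\in\{1,\bar k\}$ and $g_j(|S|)$ equals the maximum above.
\end{enumerate}
\end{Theorem}

The answer to the question of Shi, Frankl and Qian follows from it.

\begin{Theorem}\label{thm:main}{\rm\cite{ZF}}
Let $k_1\geq\cdots\geq k_r$ and $n\geq k_1+k_2$, and let $\mathcal F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, be non-empty and cross-intersecting. Then
$$\sum_{i=1}^r|\mathcal F_i|\leq\max\left\{\sum_{i=1}^{r}\binom{n-1}{k_i-1},\ \binom{n}{k_1}-\binom{n-k_r}{k_1}+\sum_{i=2}^{r}\binom{n-k_r}{k_i-k_r}\right\}=\max\{g_1(1),g_1(k_r)\}.$$
The bound is attained exactly in the following situations.
\begin{enumerate}
\item[$(1)$] $n=k_1+k_r$ $($so $k_2=\cdots=k_r)$, and one of the following holds:
\begin{enumerate}
\item[$(i)$] $r=2$, $\mathcal F_1=\binom{[n]}{k_1}\setminus\overline{\mathcal F_2}$ and $0<|\mathcal F_2|<\binom n{k_2}$;
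\item[$(ii)$] $r>2$, $k_1>k_r$, and the families are stars with a common centre;
\item[$(iii)$] $r>2$, $k_1=k_r$, and all $\mathcal F_i$ equal one intersecting family of size $\binom{n-1}{k_1-1}$.
\end{enumerate}
\item[$(2)$] $n>k_1+k_r$, and the families are of type $(j,S)$, where $k_j=k_1$, $|S|\in\{1,k_r\}$ and $g_1(|S|)$ equals the maximum above.
\end{enumerate}
\end{Theorem}

The earlier proofs known to us first apply the Kruskal--Katona theorem to replace the families by lexicographic initial segments, and then optimize over such segments. Zhang and Feng do this through independent sets in an auxiliary graph. For the equality cases they also use a theorem of F\"uredi--Griggs and M\"ors \cite{FG,Mors} and a weighted inequality from \cite{SFQ}. Huang and Peng \cite{HP} prove four local unimodality lemmas. Jia, Xiang, Xiao and Zhang \cite{JXXZ}, who obtain a non-uniform extension, use generating sets. So do Xiang and Zhang \cite{XZ}, who study more general size functions for equal uniformities.

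Our proof never modifies the families. We write $|\mathcal F_j|=\binom n{k_j}-\binom x{k_j}$ with $x$ real, and Lov\'asz's shadow inequality \cite{Lovasz} bounds all the other families in terms of this one number. A factorization then shows that the resulting polynomial in $x$ is largest at an end of its range. The shadow inequality is proved below, and none of the theorems above is assumed.

Several of the ideas are borrowed. The proof of Lemma \ref{lem:shadow} is Keevash's degree argument \cite{Keevash}, rearranged so that one induction covers shadows of every order and the equality case. Passing from intersections to shadows of complements is the device of Daykin's proof \cite{Daykin} of Theorem \ref{thm:EKR}. For two families, estimating the sum by a function of a real variable goes back to Frankl and Tokushige \cite{FT}, whose method is the closest to ours. Our contribution is the observation that this approach, together with Lemma \ref{lem:ends}, settles the whole problem for $r$ families.

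\section{Preliminaries}

For real $x$ let $\binom xk=x(x-1)\cdots(x-k+1)/k!$ and $\binom x0=1$. For $k\geq1$, the function $\binom xk$ is positive and strictly increasing on $x\geq k$, and
$$\binom xk=\binom{x-1}{k-1}+\binom{x-1}{k}=\frac xk\binom{x-1}{k-1}.$$
The first lemma is Lov\'asz's inequality, stated for ratios.

\begin{Lemma}\label{lem:shadow}
Let $m\geq k\geq1$ be integers and let $x\geq m$ be real. Let $\mathcal G\subseteq\binom{[n]}m$. Suppose that $\mathcal H\subseteq\binom{[n]}k$ contains all $k$-subsets of the members of $\mathcal G$, and that $|\mathcal H|\leq\binom xk$. Then
$$|\mathcal G|\Big/\binom xm\leq|\mathcal H|\Big/\binom xk.$$
If $m>k$, $\mathcal H\neq\emptyset$ and equality holds, then $\mathcal H=\binom Xk$ for a set $X$ with $|X|=x$.
\end{Lemma}

\begin{proof}
We use induction on $m$. If $m=k$, then $\mathcal G\subseteq\mathcal H$ and we are done. Let $m>k$. For $v\in[n]$ put $\mathcal G_v=\{G\setminus\{v\}:v\in G\in\mathcal G\}$, define $\mathcal H_v$ in the same way, and let
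$$\alpha_v=|\mathcal G_v|\Big/\binom{x-1}{m-1},\qquad\beta_v=|\mathcal H_v|\Big/\binom{x-1}{k-1}.$$
We claim that $\alpha_v\leq\beta_v$, with equality only if $\beta_v\in\{0,1\}$.
\begin{itemize}
\item If $\beta_v=0$, then $v$ lies in no member of $\mathcal H$, hence in no member of $\mathcal G$. So $\alpha_v=0$.
\item If $0<\beta_v<1$, then $k\geq2$. The induction hypothesis for $\mathcal G_v$, $\mathcal H_v$ and $x-1$ gives $\alpha_v\leq\beta_v$, and equality would force $\beta_v=1$.
\item If $\beta_v\geq1$, then $\mathcal H'=\{H\in\mathcal H:v\notin H\}$ has at most $\binom xk-\binom{x-1}{k-1}=\binom{x-1}k$ members. It contains all $k$-subsets of the members of $\mathcal G_v$. The induction hypothesis for $\mathcal G_v$, $\mathcal H'$ and $x-1$ gives $\alpha_v\leq1\leq\beta_v$.
\end{itemize}
This proves the claim. Since $\sum_v|\mathcal G_v|=m|\mathcal G|$ and $\sum_v|\mathcal H_v|=k|\mathcal H|$, we obtain
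\begin{equation}\label{eq:sum}
x\,|\mathcal G|\Big/\binom xm=\sum_v\alpha_v\leq\sum_v\beta_v=x\,|\mathcal H|\Big/\binom xk\leq x.
\end{equation}

Suppose that $\mathcal H\neq\emptyset$ and that the first inequality in \eqref{eq:sum} is tight. Let $X$ be the union of the members of $\mathcal H$. By the claim, $\alpha_v=\beta_v=1$ for all $v\in X$, so $|X|=\sum_v\beta_v\leq x$. For $v\in X$ we also have $\binom{x-1}{m-1}=|\mathcal G_v|\leq\binom{|X|-1}{m-1}$, so $x\leq|X|$ because $m\geq2$. Thus $|X|=x$. Now \eqref{eq:sum} gives $|\mathcal H|=\binom xk$, and so $\mathcal H=\binom Xk$.
\end{proof}

\begin{Lemma}\label{lem:two}
Let $n\geq k+l$, and let $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}l$ be cross-intersecting.
\begin{enumerate}
\item[$(1)$] If $|\mathcal A|=\binom nk-\binom xk$ with $x\geq n-l$ real, then $|\mathcal B|\leq\binom x{n-l}$. If equality holds and $n>k+l$, then $\mathcal A=\mathcal R_S^{(k)}$ for a set $S$ with $|S|=n-x$.
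\item[$(2)$] If $\mathcal A=\mathcal R_S^{(k)}$, then $\mathcal B\subseteq\mathcal P_S^{(l)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $B\in\mathcal B$, no $k$-subset of $[n]\setminus B$ belongs to $\mathcal A$. So (1) is Lemma \ref{lem:shadow} with $m=n-l$, $\mathcal G=\overline{\mathcal B}$, $\mathcal H=\binom{[n]}k\setminus\mathcal A$ and $S=[n]\setminus X$. In (2), a point of $S\setminus B$ would lie in some $k$-subset of $[n]\setminus B$, and this subset would belong to $\mathcal A$.
\end{proof}

The last lemma contains all the binomial estimates that we need. For integer arguments, its second part corresponds to \cite[Lemma 2.3]{ZF}.

\begin{Lemma}\label{lem:ends}
Let $m_1,\dots,m_t\geq k$ be integers, where $t\geq2$, or $t=1$ and $m_1>k$. Let $\max_im_i\leq a\leq b$ and
$$f(y)=\sum_{i=1}^t\binom y{m_i}-\binom yk.$$
\begin{enumerate}
\item[$(1)$] If $f(b)\geq0$, then $f(y)<f(b)$ for $a\leq y<b$.
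\item[$(2)$] Whatever the sign of $f(b)$, we have $f(y)<\max\{f(a),f(b)\}$ for $a<y<b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Factorize
$$f(y)=\binom yk\bigl(Q(y)-1\bigr),\qquad\text{where}\quad Q(y)=\sum_{i=1}^t\frac{k!}{m_i!}\prod_{u=k}^{m_i-1}(y-u).$$
As a polynomial in $y-a$, $Q$ has non-negative coefficients. Hence it is convex on $[a,b]$, and it is either strictly increasing there or equal to the constant $t\geq2$.

If $f(b)\geq0$, then $Q(b)\geq1$, and for $a\leq y<b$ we get $f(y)\leq\binom yk(Q(b)-1)\leq f(b)$. The first inequality is strict when $Q$ is not constant, and the second is strict when it is. This proves (1), and also (2) in this case.

If $f(b)<0$, then $1-Q$ is positive and concave on $[a,b]$. Therefore
$$\log(-f(y))=\log(1-Q(y))+\sum_{u=0}^{k-1}\log(y-u)-\log k!$$
is strictly concave on $[a,b]$. It attains its minimum only at endpoints, which is (2).
\end{proof}

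\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Write $k=k_j$. Some family other than $\mathcal F_j$ contains a set of size $\bar k$, and the $\binom{n-\bar k}k$ sets of size $k$ that avoid it are not in $\mathcal F_j$. Also $|\mathcal F_j|\geq\binom{n-1}{k-1}=\binom nk-\binom{n-1}k$. So there is a real number $x$ with
\begin{equation}\label{eq:x}
|\mathcal F_j|=\binom nk-\binom xk,\qquad n-\bar k\leq x\leq n-1.
\end{equation}
For $i\neq j$ we have $x\geq n-k_i$, so Lemma \ref{lem:two}(1) gives
\begin{equation}\label{eq:each}
|\mathcal F_i|\leq\binom x{n-k_i}.
\end{equation}
Adding, we obtain
\begin{equation}\label{eq:key}
\sum_{i=1}^r|\mathcal F_i|\leq\binom nk+f(x),\qquad\text{where}\quad f(y)=\sum_{i\neq j}\binom y{n-k_i}-\binom yk.
\end{equation}
Note that $\binom nk+f(n-s)=g_j(s)$ for each integer $s$ with $1\leq s\leq\bar k$.

\medskip
\noindent\underline{\bf Case 1: $n>k+\bar k$.}
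Lemma \ref{lem:ends}(2), with $a=n-\bar k$ and $b=n-1$, turns \eqref{eq:key} into the required bound. Suppose that the bound is attained. Then the same lemma gives $x=n-s$, where $s\in\{1,\bar k\}$ and $g_j(s)$ is the maximum, and \eqref{eq:each} is tight for every $i\neq j$. Applying Lemma \ref{lem:two}(1) to a family $\mathcal F_i$ with $i\neq j$ and $k_i=\bar k$, we find $\mathcal F_j=\mathcal R_S^{(k)}$ with $|S|=s$. By Lemma \ref{lem:two}(2), $\mathcal F_i\subseteq\mathcal P_S^{(k_i)}$ for all $i\neq j$, and both sides have $\binom{n-s}{n-k_i}$ members. So the families are of type $(j,S)$. Conversely, families of this type have total size $g_j(s)$.

\medskip
\noindent\underline{\bf Case 2: $n=k+\bar k$.}
Now $k_i=\bar k$ for all $i\neq j$, and $f(y)=(r-2)\binom yk$ is non-decreasing for $y\geq k$. Hence the sum is at most $g_j(1)$, and $g_j(\bar k)\leq g_j(1)$. A $k$-set and a $\bar k$-set are disjoint only if they are complementary. Thus the $\bar k$-sets that meet all members of $\mathcal F_j$ form the family
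$$\mathcal F=\binom{[n]}{\bar k}\setminus\overline{\mathcal F_j},\qquad|\mathcal F|=\binom xk.$$
It follows that the bound is attained if and only if $\mathcal F_i=\mathcal F$ for all $i\neq j$ and $f(x)=f(n-1)$.

If $r=2$, then $f$ is identically zero and we get $(i)$; the size condition there only restates \eqref{eq:x}.

If $r>2$, then $f(x)=f(n-1)$ means $x=n-1$, that is, $|\mathcal F|=\binom{n-1}{\bar k-1}$. Since $\mathcal F$ occurs at least twice among the families, it is intersecting. For $n\leq2\bar k$ this is $(iii)$. For $n>2\bar k$, Lemma \ref{lem:two}(1) with $\mathcal A=\mathcal B=\mathcal F$ and $x=n-1$ shows that $\mathcal F$ is a star. Then $\mathcal F_j=\binom{[n]}k\setminus\overline{\mathcal F}$ is the star with the same centre, which is $(ii)$. Conversely, the families in $(ii)$ and $(iii)$ have total size $g_j(1)$.\qed

\section{Proof of Theorem \ref{thm:main}}

\noindent\underline{\bf Case 1: $r=2$ and $n=k_1+k_2$.}
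Both terms of the maximum equal $\binom n{k_1}$, and the families are cross-intersecting exactly when $\mathcal F_1\cap\overline{\mathcal F_2}=\emptyset$. This gives the bound and $(1)(i)$.

\medskip
\noindent\underline{\bf Case 2: $r>2$ or $n>k_1+k_2$.}
We may assume that $\sum_i|\mathcal F_i|\geq g_1(1)=\sum_i\binom{n-1}{k_i-1}$, since otherwise the bound holds strictly. We claim that some index $j$ has $k_j=k_1$ and $|\mathcal F_j|\geq\binom{n-1}{k_j-1}$.

Suppose not. Then $|\mathcal F_1|<\binom{n-1}{k_1-1}$, so $|\mathcal F_j|>\binom{n-1}{k_j-1}$ for some $j$, and necessarily $k_j<k_1$. As $n\geq k_i+k_j$ for all $i\neq j$, the relations \eqref{eq:x} and \eqref{eq:key} hold for this $j$, with $x<n-1$. Since $k_j\leq n-k_1\leq n-1-k_j$, we have
$$f(n-1)\geq\binom{n-1}{n-k_1}-\binom{n-1}{k_j}\geq0.$$
Lemma \ref{lem:ends}(1) applies by the assumption of Case 2, and gives $\sum_i|\mathcal F_i|<\binom n{k_j}+f(n-1)=g_1(1)$. This contradiction proves the claim.

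Apply Theorem \ref{thm:one} with the index $j$ of the claim. Here $g_j=g_1$ and $\bar k=k_r$ (if $j=r$, then all the $k_i$ are equal). We obtain the bound, and parts $(2)$, $(1)(ii)$ and $(1)(iii)$ of Theorem \ref{thm:one} become the corresponding parts of Theorem \ref{thm:main}. For $(1)(iii)$, note that when $n=2k_1$, an intersecting family $\mathcal F$ of size $\binom{n-1}{k_1-1}=\frac12\binom n{k_1}$ is disjoint from $\overline{\mathcal F}$, and so equals $\binom{[n]}{k_1}\setminus\overline{\mathcal F}$. Conversely, all the listed families attain the bound, by Theorem \ref{thm:one}.\qed

\section{Concluding remarks}

The interval in \eqref{eq:x} explains why there are two candidates. Its left end comes from non-emptiness and corresponds to $|S|=\bar k$. Its right end comes from the size assumption on $\mathcal F_j$ and corresponds to the stars.

Weights need no new idea. Under the hypotheses of Theorem \ref{thm:one}, let $d_1,\dots,d_r>0$. By \eqref{eq:x} and \eqref{eq:each},
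$$\sum_{i=1}^rd_i|\mathcal F_i|\leq d_j\binom n{k_j}+d_j\binom x{k_j}\bigl(Q(x)-1\bigr),\qquad Q(y)=\sum_{i\neq j}\frac{d_i}{d_j}\binom y{n-k_i}\Big/\binom y{k_j}.$$
This $Q$ is again non-decreasing and convex on $[n-\bar k,n-1]$, so the proof of Lemma \ref{lem:ends} shows that the right-hand side is largest at an endpoint. Hence the weighted sum is also maximized by families of type $(j,S)$ with $|S|\in\{1,\bar k\}$. This is the weighted inequality of Huang and Peng \cite{HP}.

\end{document}
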